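# Lagrangian mean curvature flow out of conical singularities via one barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh proved that a conically singular Lagrangian has a unique mean curvature flow modelled on prescribed expanders, regular on the parabolic blow-up of spacetime and polyhomogeneous if the initial data are. We give a short proof. One explicit supersolution replaces the Fredholm theory and all formal series constructions. The cones need not be special Lagrangian, and uniqueness holds in a larger class.

## 1. Introduction

### Setting

Let $(X,g,J,\omega,\Omega)$ be Calabi–Yau of complex dimension $m$. Let $L\subset X$ be compact, and an embedded Lagrangian $L^\circ$ outside finitely many singular points. At each singular point $o$, fix Darboux coordinates centred at $o$ in which the Calabi–Yau structure at the origin is that of $\mathbb C^m$.

At each $o$ we are given a Lagrangian cone $\Gamma\subset\mathbb C^m\setminus\{0\}$ with smooth compact embedded link, and a properly embedded Lagrangian expander $E$, so $H=x^\perp$ on $E$. With $r=|x|$ and some $\delta\in(0,1)$, we assume the following for all $k\ge0$.

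* **(H1)** A punctured neighbourhood of $o$ in $L$ is parametrised by a map $\phi$ on $\Gamma\cap\{r<r_0\}$ with $|\nabla^k(\phi-\mathrm{id})|=O(r^{1+\delta-k})$ as $r\to0$.
* **(H2)** Outside a compact set, $E$ is parametrised by a map $\phi$ on $\Gamma\cap\{r>r_1\}$ with $|\nabla^k(\phi-\mathrm{id})|=o(r^{1-k})$ as $r\to\infty$.

Put
$$\lambda\cdot(x,t)=(\lambda x,\lambda^2t),\qquad \rho=(|x|^2+t)^{1/2}.$$
Every nonzero point of $\mathbb C^m\times[0,\infty)$ is uniquely $\rho\cdot\sigma$ with $\sigma\in\{\rho=1\}$. Write $D=\rho\partial_\rho$. The *blow-up* $\mathbb X$ of $X\times[0,T)$ replaces each $(o,0)$ by the *front face* $\rho=0$ of these polar coordinates. Near it, the *bottom face* has defining function $s=t/\rho^2$. Set
$$E_t=\sqrt{2t}\,E\ \ (t>0),\qquad E_0=\Gamma,\qquad \mathcal E=\{(x,t):x\in E_t\},\qquad \overline E=\mathcal E\cap\{\rho=1\}.$$
Thus $\overline E$ is $E$ compactified by the link of $\Gamma$.

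We use Joyce's a-smooth structure at the front faces [J3]. A function is *a-smooth* if it is smooth for $\rho>0$, and each of its derivatives $w$ in $D$ and $\sigma$ is continuous up to $\rho=0$ with $Dw=O(\rho^\varepsilon)$ for some $\varepsilon>0$. For a-smooth maps, boundary defining functions must also pull back to positive a-smooth multiples of products of powers of boundary defining functions. An *a-smooth embedding* is an injective b-normal a-smooth map with injective b-derivative, proper over the time interval considered, which is an ordinary embedding off the front faces.

A smooth family $(L_t)_{0<t<T}$ of closed embedded Lagrangians *emerges from $L$ along the expanders* if:

* **(a)** as $t\to0$, $L_t\to L$ in Hausdorff distance, and in $C^1$ with multiplicity one away from the singular points;
* **(b)** whenever $x_i\in L_{t_i}$, $(x_i,t_i)\to(o,0)$ and $\sigma(x_i,t_i)\to(x,t)$, we have $x\in E_t$ and $T_{x_i}L_{t_i}\to T_xE_t$.

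A *chart* for a Lagrangian $N$ is a symplectic embedding of a fibrewise convex neighbourhood of the zero section of $T^*N$ that is the identity on $N$.

**Theorem.** Assume (H1) and (H2).

1. *Existence.* For some $T>0$ there are a manifold with corners and a-corners $\mathbb L$ and an a-smooth embedding $\iota:\mathbb L\to\mathbb X$ with the following properties. Its bottom face is the radial blow-up of $L$. Its front faces are the $\overline E$. Its slices $L_t$, $0<t<T$, are closed embedded Lagrangians moving by mean curvature.

2. *Uniqueness.* This flow emerges from $L$ along the expanders, and every Lagrangian mean curvature flow that does so agrees with it on their common time interval. Moreover, an embedding as in part 1 is determined by its boundary values, up to a-diffeomorphism.

3. *Expansions.* Suppose that, in a dilation-equivariant chart $\Phi_0$ for $\Gamma$, $L$ is near $o$ the graph of $df$, where $f$ is polyhomogeneous with index set $\mathcal I\subset\{\operatorname{Re}z>2\}\times\mathbb N_0$. Let $\mathcal J$ consist of all nonempty finite sums of $(1,0)$ and the pairs $(z-2,k)$ with $(z,k)\in\mathcal I$. Then $\Phi_0$ extends to equivariant charts for $E_t$ in which $L_t$ is, near $o$, the graph of $dv$, with
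$$v\sim\sum_{(z,k)\in\mathcal J}\rho^{2+z}(\log\rho)^k\,v_{z,k}(\sigma),\qquad v_{z,k}\in C^\infty(\overline E).$$
If all singularities are transverse intersections of smooth sheets, then $\iota$ is a smooth embedding of manifolds with corners.

Index sets are finite in each half-plane $\operatorname{Re}z<\lambda$ and closed under lowering $k$. Expansions hold with all derivatives in $D$ and $\sigma$.

### Previous work and what is new

Joyce posed the problem for transverse double points [J2, Problem 3.14]. Begley and Moore [BM] constructed flows from such points, attaining $L$ as varifolds and smoothly away from the singularities.

Ghosh [G1], using the blow-up viewpoint of [LMPS], proved part 1, uniqueness among a-smooth embeddings, and polyhomogeneity, when $\Gamma$ is a union of special Lagrangian cones. (The index set printed there needs a shift; see §7.) To my knowledge this is the only previous proof. It builds a parabolic Fredholm theory in weighted Sobolev spaces, starting from the elliptic theory of Lotay and Neves [LN]. That Fredholm theory is generalised in [G2].

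There are recent analogues for Kähler–Ricci flow [CHL] and for hypersurfaces [Ch]. The latter uses barriers and scaled Schauder estimates, together with a spectral decomposition and a glued parametrix.

The main novelty here is the proof. The linearised operator has scale-invariant bounds and no zeroth-order term. For any such operator and **every** $\lambda>0$, the function
$$(\rho^2+Kt)^{\lambda/2}$$
is a strict supersolution when $K$ is large. The weight $\lambda=2+\delta$ gives existence, and larger weights give the expansion. We need no Sobolev spaces, Fourier transform, critical rates, parametrix, results of [LN], or Borel summation. As by-products, $\Gamma$ may be any Lagrangian cone admitting an expander, and uniqueness requires no rate of convergence.

Several ingredients are borrowed. Perturbing a glued family through a scalar potential is the strategy of [G1], following [J1, Be]. The maximum principle is used in [G1] to exclude kernels. Our contraction is the usual one for fully nonlinear parabolic equations [Lu]. The comparison in §6 is in the spirit of [TY]. Testing for expansions with products of operators $D-z$ is Melrose's device [Me].

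### Standard tools

We use $H=J\nabla\theta$ [TY] and uniqueness of smooth mean curvature flow of closed submanifolds. For linear parabolic equations on closed manifolds we use the maximum principle and solvability with Hölder data.

We also use the local Schauder estimate [LSU, Ch. IV]. Let $C^{k+\delta}$ denote parabolic Hölder spaces. In coordinates $(y,\tau)$ let $U=B_2\times(-4,4)$ and $U'=B_1\times(-1,1)$, and let a subscript $I$ denote restriction to $\tau\in I=[\tau_0,\tau_1]$. Suppose $P$ is uniformly parabolic with $C^{k+\delta}$ coefficients, and $u\in C^{k+2+\delta}(U_I)$ vanishes on the possibly empty set $U\cap\{\tau=\tau_0\}$. Then
$$\|u\|_{C^{k+2+\delta}(U'_I)}\le C\Big(\|Pu\|_{C^{k+\delta}(U_I)}+\sup_{U_I}|u|\Big).\tag{1}$$
The constant depends only on $m,k,\delta$ and the bounds for $P$. The same holds for other concentric cylinders.

For notational ease we treat one singular point. With several, the constructions near $o$ are made at each of them.

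## 2. The scalar equation

Our conventions are $\omega=g(J\cdot,\cdot)$ and $\omega_{\rm can}=\sum dy^i\wedge d\xi_i$. The Lagrangian angle $\theta$ is taken modulo $\pi$, so no orientation is needed. The symbol $d$ denotes the differential at fixed time.

**Lemma 1 (Weinstein–Moser).** Let $N$ be an embedded Lagrangian. Let $\varphi$ be a smooth map from a neighbourhood of the zero section of $T^*N$ to the ambient space, with
$$\varphi(x,0)=x,\qquad \big(\partial_\xi\varphi(x,0)\,\xi\big)^\perp=J\xi^\sharp.\tag{2}$$
Then $\varphi$ can be corrected to a chart near the zero section. The correction depends smoothly on parameters and commutes with dilations of $\mathbb C^m$. It leaves $\varphi$ unchanged over open subsets of $N$ where $\varphi$ is already symplectic.

*Proof.* Condition (2), which every chart satisfies, says that along $N$ the forms $\varphi^*\omega$ and $\omega_{\rm can}$ agree whenever one argument is tangent to $N$. Hence $\omega_a=(1-a)\omega_{\rm can}+a\varphi^*\omega$ is nondegenerate near $N$ for $0\le a\le1$.

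Radial integration in the fibres gives a primitive $\eta$ of $\varphi^*\omega-\omega_{\rm can}$. It vanishes along $N$ and over open sets where $\varphi$ is symplectic. Define $Y_a$ by $\omega_a(Y_a,\cdot)=-\eta$, and precompose $\varphi$ with the time-one flow of $Y_a$. The result is symplectic by Cartan's formula, and embeds a neighbourhood of $N$. No choices were made, so the other claims follow. ∎

The *defect* of a family of Lagrangians with velocity $V$ is the 1-form $d\theta-\omega(\cdot,V)$ on its slices. It is independent of the parametrisation. Since $H=J\nabla\theta$, it vanishes exactly for mean curvature flows.

**Lemma 2.** Let $N_t$ be a smooth family of Lagrangians with charts $\Psi_t$. On its spacetime track choose a vector field $\partial_t$ with $\partial_tt=1$, and torsion-free connections $\nabla$ on the slices. There is a smooth real function $F(p,\xi,S)$, defined for $\xi$ in the domain of the chart and all symmetric 2-tensors $S$, with
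$$F(p,0,0)=0,\qquad \partial F/\partial S>0,$$
such that the graphs of closed 1-forms $\alpha_t$ have defect
$$\operatorname{defect}(N_t)+d\big[F(p,\alpha,\nabla\alpha)\big]-\partial_t\alpha.\tag{3}$$

*Proof.* Use coordinates $(y,t)$ in which $\partial_t$ is a coordinate field. The tangent plane of the graph is spanned by
$$e_i=d\Psi\big(\partial_{y^i}+(\partial_i\alpha_j)\,\partial_{\xi_j}\big).$$
Its angle is therefore $\theta_{N_t}+\Theta(p,\alpha,\nabla\alpha)$, where $\Theta$ is the real lift with $\Theta(p,0,0)=0$.

Let $\gamma_{ij}=g(e_i,e_j)$. Since $\omega(e_i,d\Psi\,\partial_{\xi_j})=\delta_{ij}$, the normal part of $d\Psi\,\partial_{\xi_j}$ is $\gamma^{jk}Je_k$. Differentiating $\arg\Omega(e_1,\dots,e_m)$ gives $\partial\Theta/\partial S_{ij}=\gamma^{ij}$, which is positive definite.

The form $\kappa=\omega(d\Psi_t\,\cdot,\partial_t\Psi_t)$ is closed, because $\Psi_t^*\omega$ is independent of $t$. On the zero section it is $\nu=\omega(\cdot,V_{N_t})$. Radial integration gives $\kappa=\pi^*\nu+dh$, where $\pi$ is the bundle projection and $h(p,0)=0$. The graph has velocity $V=\partial_t\Psi+d\Psi(\partial_t\alpha)$, so on it
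$$\omega(\cdot,V)=\nu+d[h(p,\alpha)]+\partial_t\alpha.$$
Take $F=\Theta-h$. ∎

## 3. The approximate flow

### The model

By (H2), over each compact annulus in $\Gamma$ and for small $t$, $E_t$ is a normal graph $y+n(y,t)$, with $n\to0$ in every spatial $C^k$ norm. The flow equation expresses each $\partial_t^a\nabla^kn$ as a smooth function of spatial derivatives of $n$. So $n$ is smooth up to $t=0$, as also observed in [Ch]. Thus $\mathcal E$ is a smooth manifold with boundary, $t$ is a submersion on it, and $\overline E$ is compact.

By scaling, the graph description holds for $t\le2s_0|y|^2$, for some $s_0>0$. Let $\chi$ be a cutoff function of $t/|y|^2$, equal to 1 near 0 and to 0 beyond $s_0$. Extend it by zero to $\mathcal E$. On $\mathcal E$ we use $\partial_t=(H,1)$ and the metrics induced on the slices by flat $\mathbb C^m$.

Lemma 1, applied to $x+J\xi^\sharp$, gives dilation-equivariant charts $\Phi_t$ for $E_t$, smooth up to $t=0$. If $\Phi_0$ is prescribed, start instead from $x+\chi\,(\Phi_0(y,\xi)-y)$, and replace the normal part of its linear term in $\xi$ by $J\xi^\sharp$. Neither this replacement nor Lemma 1 changes the map at $t=0$.

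These charts are defined and injective on $\{|\xi|<4c\rho\}$ for some $c>0$. Indeed, they move points by $O(c\rho)$, so two points with the same image have comparable $\rho$. A dilation then reduces the claim to the tubular neighbourhood theorem over a compact set.

Let $A^\lambda$ be the space of smooth functions near $\rho=0$ in $\mathcal E$ all of whose derivatives in $D$ and $\sigma$, including order zero, are $O(\rho^\lambda)$. Put
$$jv=(\rho^{-1}\nabla v,\nabla^2v).$$
Dilations preserve tangent planes of slices, so $jv$ takes values in a fixed vector bundle over $\overline E$. Both $j$ and $\partial_t$ map $A^{\lambda+2}$ to $A^\lambda$.

The family $E_t$ has zero defect in flat $\mathbb C^m$. In $X$ its defect is therefore $d(\theta-\theta_{\rm flat})$, where the difference is lifted to be small. By Lemma 2, the graphs $\Phi_t(dv)$ have defect
$$d\big[G(\rho,\sigma,jv)-\partial_tv\big],\qquad G=\theta-\theta_{\rm flat}+F.$$
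Rescaling by $\rho^{-1}$ preserves $\Phi$ and the function $h$ of Lemma 2. It replaces the coefficients of $g,J,\Omega$ at $x$ by those at $\rho x$. Consequently, for small $R$,
$$G\text{ is smooth for }0\le\rho\le R,\qquad G(0,\sigma,0)=0,\qquad \partial G/\partial S>0.\tag{4}$$

### The inner family

Apply (H1) and the inverse function theorem on rescaled annuli. Near $o$, this gives $L^\circ=\Phi_0(\alpha)$ with $\alpha$ closed and $|\nabla^k\alpha|=O(r^{1+\delta-k})$. Integration along rays from the vertex gives $\alpha=df$ with $|\nabla^kf|=O(r^{2+\delta-k})$.

Set $\tilde f=\chi f(y)\in A^{2+\delta}$, and decrease $R$ so that $|j\tilde f|<c$. Over $\{\rho<R\}$ define $N_t=\Phi_t(d\tilde f)$. This family starts at $L$ and has defect $de$, where, by (4),
$$e=G(\rho,\sigma,j\tilde f)-\partial_t\tilde f\in A^\delta.$$

### Closing it up

Fix a time-independent chart for $L^\circ$, with associated function $F_L$. Over a fixed annulus of $L$ inside $\{R/2<r<R\}$, and for small $t$, the inner family is the graph of a form $\alpha_t$ with $\alpha_0=0$. By (3),
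$$\alpha_t=t\,d\theta_L+d\psi,\qquad \psi=\int_0^t\big(F_L(\alpha,\nabla\alpha)-e\big)\,dt'.$$
Let $\eta$ be a cutoff on $L$, equal to 1 near the inner edge of the annulus and to 0 near the outer edge and beyond. Continue $N_t$ over the rest of $L$ as the graph of
$$\alpha_t=t\,d\theta_L+d(\eta\psi).$$
By (3), its defect is $d[F_L(\alpha,\nabla\alpha)-\eta\,\partial_t\psi]$. This primitive equals $e$ where $\eta=1$, so it extends $e$.

For $0<t\le T_0$, with $T_0$ small, we obtain closed embedded Lagrangians $N_t$ with **exact** defect $de$, whatever the Maslov class. Put $N_0=L^\circ$.

The track $\mathcal N$ of this family consists of a compact part and an *end*, identified with a neighbourhood of $\rho=0$ in $\mathcal E$. Extend $\rho>0$, $\partial_t$ and the slice metrics smoothly from the end to $\mathcal N$. Decrease $T_0$ so that $t\le\rho^2$. From now on $A^\lambda$ also denotes smooth functions on $\mathcal N$ that lie in $A^\lambda$ on the end.

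On the end, $\Psi_t(p,\xi)=\Phi_t(p,d\tilde f+\xi)$ is a chart for $N_t$. On an annulus, interpolate between $\exp_x^{-1}\Psi_t$ and $J\xi^\sharp$ by a cutoff, and apply $\exp_x$. This preserves (2). Lemma 1 therefore extends $\Psi_t$ to all of $N_t$, without changing it for small $\rho$. The remaining part of $\mathcal N$ is compact, so after decreasing $c$ these charts embed $\{|\xi|<2c\rho\}$.

Write the function $F$ associated with $\Psi$ in terms of $\zeta=(\rho^{-1}\xi,S)$, suppressing the base point. By (3), the graphs $L_t=\Psi_t(du)$ form a mean curvature flow starting at $L$ provided
$$\partial_tu=e+F(ju),\qquad u|_{t=0}=0.\tag{5}$$
Translating a chart along its fibres only translates $\Theta$ and $h$ and renormalises them on the zero section. So on the end
$$F(\zeta)=G(\rho,\sigma,j\tilde f+\zeta)-G(\rho,\sigma,j\tilde f),\tag{6}$$
and there (5) says that $v=\tilde f+u$ solves
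$$\partial_tv=G(\rho,\sigma,jv).\tag{7}$$

## 4. The barrier

A *box* is a coordinate cylinder $(y,\tau)\in U$, or a half cylinder $U\cap\{\tau\ge0\}$ based on $t=0$. We require that $y$ is constant along $\partial_t$, that $\tau$ is an increasing affine function of $t$, and that the coordinates extend to a slightly larger cylinder.

Choose finitely many boxes in $\mathcal E$ whose smaller cylinders $U'$ cover $\overline E$. Their dilates by small $\ell>0$ are the boxes of *scale* $\ell$. Cover the rest of $\mathcal N$ in the same way by finitely many boxes of scale 1, decreasing $T_0$ slightly.

There are only finitely many boxes up to dilation. Hence the following hold uniformly.

* In a box of scale $\ell$, $\rho$ is comparable to $\ell$ and $\partial_\tau$ to $\ell^2\partial_t$.
* Coordinate changes are bounded in every $C^k$. So are the linear maps relating $ju$ and $\ell^{-2}(\partial_yu,\partial_y^2u)$.
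* A function lies in $A^\lambda$ exactly when each of its $C^k$ norms in boxes is $O(\ell^\lambda)$.
* By (4) and (6), for $|\zeta|\le c$ the function $F$ is uniformly elliptic, with all derivatives in $(y,\tau,\zeta)$ bounded.

For functions on a given time interval define
$$\|u\|_{k,\lambda}=\sup_{\rm boxes}\ \ell^{-\lambda}\|u\|_{C^{k+\delta}},$$
with each box restricted to that interval. Using the smaller cylinders gives an equivalent norm, uniformly in the interval.

Call $P=\partial_t-a^{ij}\nabla_i\nabla_j-b^i\nabla_i$ *admissible* if, uniformly over the boxes, $\ell^2P$ is parabolic with coefficients bounded in every $C^k$.

**Lemma 3.** Let $P$ be admissible and $\lambda>0$. Work on $[0,T]$ with $T\le T_0$.

1. If $\|h\|_{0,\lambda-2}<\infty$, there is a unique $u$ with $Pu=h$, $u|_{t=0}=0$ and $\|u\|_{2,\lambda}<\infty$. It satisfies $\|u\|_{2,\lambda}\le C\|h\|_{0,\lambda-2}$, with $C$ independent of $T$.
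2. If $u\in A^\varepsilon$ for some $\varepsilon>0$, $u|_{t=0}=0$ and $Pu\in A^{\lambda-2}$, then $u\in A^\lambda$.

*Proof.* Since $\rho^2\in A^2$, we have $|P\rho^2|\le C_0$ and $a(d\rho^2,d\rho^2)\le C_0\rho^2$. Put
$$q=\rho^2+Kt,\qquad K=1+C_0\big(1+|\tfrac\lambda2-1|\big).$$
Then
$$Pq^{\lambda/2}=\frac\lambda2\,q^{\lambda/2-1}\left(K+P\rho^2-\Big(\frac\lambda2-1\Big)\frac{a(d\rho^2,d\rho^2)}{q}\right)\ge\frac\lambda2\,q^{\lambda/2-1}.$$
Also $\rho^2\le q\le(1+K)\rho^2$. For $t\ge t_0>0$ the slices are closed manifolds, and $P$ kills constants. The ordinary maximum principle therefore gives
$$|u|\le\sup_{N_{t_0}}|u|+C\rho^\lambda\sup\big(\rho^{2-\lambda}|Pu|\big)\qquad(t_0\le t\le T),\tag{8}$$
with $C$ independent of $t_0$ and $T$.

For part 1, solve $Pu_{t_0}=h$ on $[t_0,T]$ with zero data at $t_0$. By (8), and (1) in each box,
$$\|u_{t_0}\|_{2,\lambda}\le C\|h\|_{0,\lambda-2}.$$
As $t_0\to0$, Arzelà–Ascoli gives a subsequential limit $u$ on $t>0$. It solves $Pu=h$ and obeys the same bound, so it extends to $t=0$. In boxes based on $t=0$, the bound on $\partial_tu_{t_0}$ gives $|u_{t_0}|=O(\ell^{\lambda-2}t)$. Hence $u|_{t=0}=0$.

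If a continuous function $u$ is $O(\rho^\varepsilon)$ and vanishes at $t=0$, then $\sup_{N_{t_0}}|u|\to0$ as $t_0\to0$. So (8) proves uniqueness in part 1, and gives $u=O(\rho^\lambda)$ in part 2. Applying (1) for every $k$ finishes part 2. ∎

## 5. Existence

### The fixed point

The operator $P=\partial_t-F'(0)j$ is admissible. With $Q(u)=F(ju)-F'(0)ju$, equation (5) becomes
$$u=P^{-1}(e+Q(u)).$$
Work in the Banach space of functions that vanish at $t=0$ and have finite norm $\|u\|=\|u\|_{2,2+\delta}$ on $[0,T]$. We claim that
$$\sup|ju|\le CT^{\delta/2}\|u\|.\tag{9}$$
In a box of scale $\ell$, we have $\|ju\|_{C^\delta}\le C\ell^\delta\|u\|$. If the box is based on $t=0$, then $ju$ vanishes on its base, so $|ju|\le C\ell^\delta(t/\ell^2)^{\delta/2}\|u\|$. Otherwise $\ell^2\le Ct$ on its smaller cylinder. Both cases give (9).

Fix $M$ larger than twice the bound on $\|P^{-1}e\|$ given by Lemma 3, which is uniform in $T$. For small $T$, (9) gives $|ju|<c$ on the ball $\|u\|\le M$. For $u_0,u_1$ in this ball,
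$$Q(u_1)-Q(u_0)=B\cdot j(u_1-u_0),\qquad B=\int_0^1\big[F'\big((1-a)ju_0+a\,ju_1\big)-F'(0)\big]\,da.$$
In each box, $\sup|B|\le CMT^{\delta/2}$ and $\|B\|_{C^\delta}\le CM\ell^\delta$. The product rule
$$\|Bw\|_{C^\delta}\le\sup|B|\,\|w\|_{C^\delta}+\|B\|_{C^\delta}\sup|w|$$
and (9) now give
$$\|Q(u_1)-Q(u_0)\|_{0,\delta}\le CMT^{\delta/2}\|u_1-u_0\|.$$
Since $Q(0)=0$, the map $u\mapsto P^{-1}(e+Q(u))$ is a contraction of the ball into itself for small $T$. Its fixed point solves (5).

### Higher derivatives

In a box, $\hat u=\ell^{-2}u$ is $O(\ell^\delta)$ in $C^{2+\delta}$ and solves
$$\partial_\tau\hat u=\hat e+\hat F(y,\tau,\partial_y\hat u,\partial_y^2\hat u).$$
Here $\hat e$ is $O(\ell^\delta)$ in every $C^k$. The function $\hat F$ is uniformly elliptic, has bounded derivatives, and satisfies $\hat F(y,\tau,0,0)=0$.

A spatial difference quotient of $\hat u$ therefore solves a linear parabolic equation with uniformly $C^\delta$ coefficients and right side $O(\ell^\delta)$ in $C^\delta$. It vanishes at $t=0$. By (1), $\partial_y\hat u$ is $O(\ell^\delta)$ in $C^{2+\delta}$ on a smaller cylinder. Repeating this with the differentiated equation bounds every spatial derivative by $O(\ell^\delta)$. The equation then does the same for time derivatives. Thus $u\in A^{2+\delta}$.

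### The embedding

Let $\mathbb L$ be $\mathcal N\cap\{t<T\}$ with the face $\{\rho=0\}\times\overline E$ attached, and put $\iota(p)=(\Psi_t(p,du),t)$. Off the front face this is a smooth embedding, and at $t=0$ it is the inclusion of $L^\circ$. On the end, equivariance gives
$$\iota(\rho\cdot\sigma)=\rho\cdot\big(\sigma+(w,0)\big),\qquad w=\Phi(\sigma,\rho^{-1}\nabla v)-\Phi(\sigma,0)\in A^\delta.$$
Therefore
$$\rho\circ\iota\in\rho\,(1+A^\delta),\qquad \sigma\circ\iota\in\sigma+A^\delta,\qquad s\circ\iota\in s\,(1+A^\delta).$$
So $\iota$ extends to an a-smooth, b-normal map on $\mathbb L$. At $\rho=0$, its values and its b-derivative are those of the inclusion of $[0,R)\times\overline E$. This proves part 1. ∎

## 6. Uniqueness

Let $L'_t$ be a Lagrangian mean curvature flow emerging from $L$ along $E$.

**Step 1: $L'_t$ is a graph.** For small $t$, $L_t'$ lies in the tube $\Psi_t(\{|\xi|<c\rho\})$ and is transverse to its fibres. Otherwise take a sequence of offending points with times tending to 0. By (a), a subsequence converges to a point of $L$, and this point cannot lie in $L^\circ$. If it is $o$, dilate the points to $\rho=1$ and pass to a convergent subsequence. Since $\Psi$ is $\Phi$ shifted by $d\tilde f=o(\rho)$, this contradicts (b).

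The projection $L'_t\to N_t$ is thus a local diffeomorphism of closed manifolds. By (a), it has one sheet away from $o$. Every component of $N_t$ reaches that region, because $\Delta_E|x|^2=2m+2|H|^2>0$ shows that $E$ has no closed component. Hence $L'_t=\Psi_t(\alpha_t)$ for closed forms $\alpha_t$.

Put $\beta_t=\alpha_t-du_t$. Then $|\beta|\le2c\rho$, and $\beta_t\to0$ away from $o$. So $\sup|\beta_t|\to0$. By (3),
$$\partial_t\beta=d\big[F(\rho^{-1}\alpha,\nabla\alpha)-F(ju)\big].\tag{10}$$

**Step 2: $\beta=0$.** Fix a small $t_1>0$. There are uniformly Lipschitz homeomorphisms $N_{t_1}\to N_t$, depending continuously on $t\in(0,t_1]$. To construct them, divide $N_t$ into three parts:

* a core, identified with the dilate by $\sqrt{2t}$ of a fixed compact part of $E$;
* a neck, uniformly bi-Lipschitz to $\{y\in\Gamma:\sqrt{t/s_0}\le|y|\le R/4\}$;
* an outer part, which varies smoothly up to $t=0$.

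Use a dilation on the core, a map affine along each ray on the neck, and a matching smooth trivialisation on the outer part.

By (10), the periods of $\beta_t$ are constant in $t$. Each is an integral over a loop of bounded length, so it tends to 0 with $t$. Thus $\beta_t=dw_t$. The components of $N_t$ have bounded diameter, so the oscillation of $w_t$ on each also tends to 0.

After adding a function of $t$ on each component, (10) becomes
$$\partial_tw=F(ju+jw)-F(ju)=\Big(\int_0^1F'(ju+a\,jw)\,da\Big)\cdot jw.$$
For $t>0$ this is a linear equation without zeroth-order term. It is parabolic because $\partial F/\partial S>0$ for all $S$. By the maximum principle, the oscillation of $w_t$ on each component is nonincreasing, so it is zero.

Hence $L'_t=L_t$ for small $t$. Uniqueness of smooth mean curvature flow extends this to all common times. No bound on $\nabla\alpha$ was used, so the flow is also unique among all graphs in the tube that converge to $L$.

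**Step 3: a-smooth embeddings.** Let $\iota'$ be any embedding as in part 1 with the same boundary values as $\iota$, possibly $\iota$ itself. Its slices satisfy (a), because $\iota'$ is proper and is a smooth embedding off the front face. Near each component of the front face,
$$\iota'(\rho\cdot\sigma)=\big(\rho^a\,b(\rho,\sigma)\big)\cdot\sigma'(\rho,\sigma),\tag{11}$$
where $a>0$, the functions $b>0$ and $\sigma'$ are a-smooth, and $\sigma'(0,\sigma)=\sigma$. As $\lambda\to0$, a-smoothness gives
$$\lambda^{-a}\cdot\iota'(\lambda\rho\cdot\sigma)\longrightarrow\big(\rho^a\,b(0,\sigma)\big)\cdot\sigma\qquad\text{in }C^1\big([\tfrac12,2]\times\overline E\big).$$
The limit parametrises part of $\mathcal E$, on which $t$ is a submersion. So the tangent planes of the slices converge too, which is (b). By Steps 1 and 2, $\iota'$ and $\iota$ have the same image.

The map $\iota^{-1}\circ\iota'$ is a diffeomorphism off the front face. Near that face it is $\iota'$ followed by the projection of the tube of $\Phi$. This projection is equivariant, hence smooth in polar coordinates. So $\iota^{-1}\circ\iota'$ again has the form (11). By the inverse function theorem in the coordinates $(\log\rho,\sigma)$, its inverse has that form with exponent $1/a$. It is therefore an a-diffeomorphism, proving part 2. ∎

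## 7. Expansions

Let $\mathcal P$ be the space of finite sums of terms $\rho^z(\log\rho)^kb(\sigma)$ with $(z,k)\in\mathcal J$ and $b\in C^\infty(\overline E)$. It contains $\rho$ and is closed under products, $D$, and differentiation in $\sigma$. By hypothesis, $\rho^{-2}\tilde f\in\mathcal P+A^\lambda$ for every $\lambda$. We must show the same for $\rho^{-2}v$.

Choose $\varepsilon\in(0,\delta)$ so small that $\mathcal P\subset A^\varepsilon$, and such that no integer multiple of $\varepsilon$ is the real part of an exponent in $\mathcal J$. We prove
$$\rho^{-2}v\in\mathcal P+A^\lambda\tag{12}$$
for $\lambda=\varepsilon,2\varepsilon,\dots$ by induction. The first case holds because $v\in A^{2+\delta}$.

Let $P_0=\partial_t-\partial_\zeta G(0,\sigma,0)\,j$ on the end. This operator is homogeneous of degree $-2$, so
$$P_0(D-2)=DP_0.\tag{13}$$

Assume (12). Then $jv\in\mathcal P+A^\lambda$. By (7),
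$$P_0v=G(\rho,\sigma,jv)-\partial_\zeta G(0,\sigma,0)\,jv.$$
Taylor expand the right side in $(\rho,jv)$. By (4), the only term of degree at most one is a multiple of $\rho$, which lies in $\mathcal P$. Every other term has at least two factors from $\mathcal P+A^\lambda\subset A^\varepsilon$, so it lies in $\mathcal P+A^{\lambda+\varepsilon}$. The remainder of order $n$ lies in $A^{n\varepsilon}$. Taking $n$ large and subtracting $P_0\tilde f$, we get
$$P_0u\in\mathcal P+A^{\lambda+\varepsilon}.$$

Put
$$\Pi(D)=\prod_{(z,k)\in\mathcal J,\ \operatorname{Re}z<\lambda+\varepsilon}(D-z).$$
Its kernel is spanned by the terms of $\mathcal P$ with $\operatorname{Re}z<\lambda+\varepsilon$. All other terms of $\mathcal P$ lie in $A^{\lambda+\varepsilon}$. So (13) gives
$$P_0\,\Pi(D-2)u=\Pi(D)P_0u\in A^{\lambda+\varepsilon}.$$

The function $\Pi(D-2)u$ lies in $A^{2+\delta}$. It vanishes at $t=0$, since $D$ is tangent to that face. Multiply it by a cutoff equal to 1 near $\rho=0$, and extend $P_0$ to an admissible operator by interpolating with $P$. The resulting errors are smooth and vanish near $\rho=0$, so they lie in every $A^\mu$. Lemma 3(2), applied to real and imaginary parts, gives $\Pi(D-2)u\in A^{2+\lambda+\varepsilon}$. Equivalently,
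$$\Pi(D)(\rho^{-2}u)\in A^{\lambda+\varepsilon}.$$

For $\operatorname{Re}z<\mu$, the operator $D-z$ is invertible on $A^\mu$ near $\rho=0$, with inverse
$$h\longmapsto\int_0^1a^{-z-1}h(a\rho,\sigma)\,da.$$
Therefore
$$\rho^{-2}u\in\ker\Pi(D)+A^{\lambda+\varepsilon}\subset\mathcal P+A^{\lambda+\varepsilon}.$$
Adding $\rho^{-2}\tilde f$ completes the induction.

For transverse smooth sheets, take $\Phi_0(y,\xi)=y+J\xi^\sharp$ on each tangent plane. Then $f$ is smooth on each plane and is $O(r^3)$, so $\mathcal J=\{1,2,\dots\}\times\{0\}$. Hence $\rho^{-2}v$ is smooth up to $\rho=0$. By the formula in §5, so is $\iota$. This proves part 3. ∎

**Remark on the index set.** The set printed in [G1] is $\bigcup_{k\ge1}k\mathcal I+(\mathbb N,0)$. For smooth sheets it agrees with our $(2,0)+\mathcal J$. In general, the exponents of the potential must be shifted by 2 before they are added.

For example, in a flat torus take $E=\mathbb R^m$ and $f=r^z$ near $o$, with $z\in(2,3)$ irrational. Then
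$$\partial_tv|_{t=0}=\operatorname{tr}\arctan\nabla^2f$$
contains the nonzero term $-\tfrac13z^3\big((z-1)^3+m-1\big)r^{3z-6}$. So the exponent $3z-4=2+3(z-2)$ occurs in $v$. It is not of the form $kz+n$ with integers $k,n\ge0$.
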